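\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\fP}{\mathfrak P}
\newcommand{\one}{\mathbf 1}
\newcommand{\lc}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\dyad}{\mathrm{dyad}}

\title[Endpoint variation bounds for spherical averages]{A short proof of the endpoint variation bounds for spherical averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the endpoint $L^p$ and $L^p\to L^q$ estimates of Beltran, Oberlin, Roncal, Seeger and Stovall for the $r$-variation of spherical means in dimensions $d\ge3$. It also determines the largest Lorentz space $L^{p,s}$ which the critical variation operator maps to weak $L^p$.
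\end{abstract}

\maketitle

\section{Introduction}

For a function $a$ on an interval $J$ and $1\le r<\infty$ put
\[
|a|_{V_r(J)}=\sup\Big(\sum_{i}|a(t_{i+1})-a(t_i)|^r\Big)^{1/r},
\]
where the supremum runs over finite increasing sequences in $J$. For $r=\infty$ the $\ell^r$ norm becomes a maximum. Let $\sigma$ be the rotation invariant probability measure on $S^{d-1}$, and set
\[
A_tf(x)=\int_{S^{d-1}}f(x-t\theta)\ud\sigma(\theta),\qquad
V_r^JAf(x)=|t\mapsto A_tf(x)|_{V_r(J)}.
\]
The choice $J=(0,\infty)$ gives the global variation operator $V_rA$, and $J=I:=[1,2]$ gives the local one. We assume $d\ge3$ throughout.

Jones, Seeger and Wright \cite{JSW} strengthened Stein's spherical maximal theorem \cite{Stein76} by showing that, for $r>2$, the operator $V_rA$ is bounded on $L^p$ if $\frac d{d-1}<p<rd$ and unbounded if $p>rd$. In the critical case $p=rd$, Beltran, Oberlin, Roncal, Seeger and Stovall \cite[Theorem 1.1]{BORSS} proved a restricted weak type inequality. It is the case $s=1$ of the following result.

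\begin{theorem}\label{thm:global}
Let $2d<p<\infty$ and $1\le s\le\infty$. Then $V_{p/d}A$ maps $L^{p,s}(\R^d)$ boundedly to $L^{p,\infty}(\R^d)$ if and only if $s\le p/d$.
\end{theorem}

In particular $V_{p/d}A$ is not of weak type $(p,p)$. We have not seen the cases $s>1$ in the literature.

The other main result of \cite{BORSS} concerns the local operator. It extends the $L^p\to L^q$ theory of the local maximal function, due to Schlag \cite{Schlag}, Schlag and Sogge \cite{SS} and Lee \cite{Lee}. Let $p_4=\frac{d^2+1}{d(d-1)}$, and note that $\frac d{d-1}<p_4<2$. For $r>p_4$ let $\fP_d(r)$ be the closed convex hull of the points
\begin{gather*}
P(r)=(\tfrac1r,\tfrac1{rd}),\qquad Q_1(r)=(\tfrac1{rd},\tfrac1{rd}),\qquad Q_2=(\tfrac{d-1}d,\tfrac{d-1}d),\\
Q_3=(\tfrac{d-1}d,\tfrac1d),\qquad Q_4=(\tfrac1{p_4},\tfrac1{dp_4})
\end{gather*}
in the $(\frac1p,\frac1q)$-plane; see Figure \ref{fig}.

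\begin{theorem}[{\cite[Theorem 1.2]{BORSS}}]\label{thm:local}
Let $p_4<r\le\infty$. The operator $V_r^IA$ has the following mapping properties.

(i) It is of strong type $(p,q)$ in the interior of $\fP_d(r)$, and at no point outside $\fP_d(r)$.

(ii) It is of strong type on $[Q_1(r),Q_2)$, $[P(r),Q_1(r)]$, $[P(r),Q_4)$ and $(Q_4,Q_3)$.

(iii) It maps $L^{p,1}$ to $L^q$ on $[Q_2,Q_3)$, and is of strong type nowhere on $[Q_2,Q_3]$.

(iv) It maps $L^{p,1}$ to $L^{q,\infty}$ at $Q_3$ and at $Q_4$.
\end{theorem}

\begin{figure}[ht]
\begin{tikzpicture}[scale=6]
\fill[gray!20] (1/3,1/12)--(1/12,1/12)--(3/4,3/4)--(3/4,1/4)--(12/17,3/17)--cycle;
\draw (1/3,1/12)--(1/12,1/12)--(3/4,3/4)--(3/4,1/4)--(12/17,3/17)--cycle;
\draw[->] (0,0)--(1.1,0) node[below] {$\frac1p$};
\draw[->] (0,0)--(0,0.8) node[left] {$\frac1q$};
\draw[dashed,thick] (0,0)--(1/2,3/10)--(1,0);
\draw[dotted,thick] (1,0)--(1/2,1/2);
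\fill (1/3,1/12) circle (0.007) node[below] {$P(r)$};
\fill (1/12,1/12) circle (0.007);
\node at (0.09,0.21) {$Q_1(r)$};
\fill (3/4,3/4) circle (0.007) node[right] {$Q_2$};
\fill (3/4,1/4) circle (0.007) node[above right] {$Q_3$};
\fill (12/17,3/17) circle (0.007) node[below] {$Q_4$};
\node[below] at (1,0) {$1$};
\node at (0.56,0.05) {$\cT$};
\end{tikzpicture}
\caption{The pentagon $\fP_d(r)$ for $d=4$, $r=3$. Single frequency bounds are needed only on the dashed triangle $\cT$ and the dotted segment. The vertex $P(r)$ is an interior point of $\cT$.}
\label{fig}
\end{figure}

Later work on variation bounds treats restricted sets of radii \cite{Wheeler} and more general hypersurfaces \cite{NW}, away from the critical exponents. For the local maximal function, Lee and Zhao \cite{LZ} have recently reached strong type at $Q_4$ by bilinear methods.

Our purpose is to give a short proof of both theorems. It also covers the edges $q=rd$ in \cite[Theorems 1.4 and 1.5]{BORSS}. We do not discuss the remaining results of that paper.

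\subsection*{Overview of the argument}
The difficult parts are the bound at $P(r)$ and Theorem \ref{thm:global}. In \cite[\S\S5--7]{BORSS} they are obtained by two separate multi-scale arguments with the Fefferman--Stein sharp function. The first of these also needs an auxiliary maximal operator and interpolation of analytic families.

We replace all of this by one observation. The standard $L^r\to L^q$ bound for the piece of $V_r^IA$ at frequency $2^j$ holds for all $q$ in a \emph{neighborhood} of $rd$, with the same source space. Using it on both sides of $rd$, together with H\"older's inequality, gives
\begin{equation}\label{eq:intro}
\|V_r^IA(\psi_j*h)\|_{L^r(E)}\lc |E|^{\frac1r-\frac1{rd}}\min\Big\{2^{jd}|E|,\frac1{2^{jd}|E|}\Big\}^{\eps}\|h\|_r
\end{equation}
for every set $E$; here $\psi_j$ localizes to frequency $2^j$. So a set of given measure interacts with essentially one frequency, and the sum in $j$ costs nothing.
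\begin{itemize}
\item Integrating \eqref{eq:intro} in the parameter $|E|$ gives the strong type bound at $P(r)$.
\item Applying \eqref{eq:intro} on each dyadic cube gives a weighted inequality for the short variation, which implies Theorem \ref{thm:global}.
\end{itemize}
The single frequency bounds are proved from scratch, without Besov spaces, kernel estimates or asymptotic expansions.

The ingredients have well known antecedents. The single frequency bounds are those of \cite[\S\S2, 4]{BORSS}, and the use of the Stein--Tomas theorem in them goes back to \cite{Fefferman, Christ}. The treatment of $Q_3$ and $Q_4$ is Bourgain's summation argument \cite{Bourgain}, as in \cite{Lee, BORSS}. The integration in $|E|$ is a version of the dyadic interpolation lemma of Heo, Nazarov and Seeger \cite[\S2]{HNS}, from whom we also borrow the use of a compactly supported $\psi$. Summing over dilation scales by means of a weighted inequality is familiar from work on Stein's square function \cite{Christ, LRS12}, whose endpoint theory also involves a Lorentz source space \cite{LRS14}. Our contribution is to derive both endpoint theorems from \eqref{eq:intro}.

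\subsection*{Structure of the paper}
The results we quote are listed in \S\ref{sec:prelim}, and the counterexamples are in \S\ref{sec:nec}. Inequality \eqref{eq:intro} is proved in \S\ref{sec:single}. Theorems \ref{thm:local} and \ref{thm:global} are deduced in \S\ref{sec:local} and \S\ref{sec:global}, respectively.

\section{Preliminaries}\label{sec:prelim}

We write $f^*$ for the decreasing rearrangement, $M$ for the uncentered Hardy--Littlewood maximal operator over cubes, and $L^q(L^p)$ for $L^q_x(\R^d;L^p_t(I))$. The letters $E,F$ denote sets of finite positive measure, and $7R$ is the cube concentric with $R$ with seven times the side length.

\subsection{Quoted results}\label{sec:quoted}
Let $q_\circ=\frac{2(d+1)}{d-1}$. From \cite[Ch.~VIII, IX]{Stein93} we take the decay estimate and the Stein--Tomas inequality:
\begin{gather}
|\widehat\sigma(\xi)|+|\nabla\widehat\sigma(\xi)|\lc|\xi|^{-\frac{d-1}2},\label{eq:decay}\\
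\Big\|\int_{S^{d-1}}e^{i\langle\cdot,\theta\rangle}b(\theta)\ud\sigma(\theta)\Big\|_{q_\circ}\lc\|b\|_{L^2(\sigma)}.\label{eq:ST}
\end{gather}
We use the Riesz--Thorin theorem for mixed norms \cite{BP} and the Marcinkiewicz theorem \cite{BL}. The latter says that a sublinear operator of restricted weak type at both ends of a segment, neither horizontal nor vertical, is of strong type at the inner points with $p\le q$.

As in \cite{BORSS}, we quote the bound of \cite{JSW} for the variation $V_r^\dyad Af(x)$ of the sequence $(A_{2^k}f(x))_{k\in\Z}$:
\begin{equation}\label{eq:dyad}
\|V_r^\dyad Af\|_p\lc\|f\|_p,\qquad r>2,\quad 1<p<\infty.
\end{equation}
This holds for all such $p$ and $r$, and so is insensitive to the critical relation $p=rd$.

\subsection{Routine reductions}\label{sec:red}
It suffices to prove estimates for Schwartz functions. Indeed, on $L^p$ with $\frac d{d-1}<p<\infty$, and on $L^{d/(d-1),1}$, the maximal theorems of \cite{Stein76, Bourgain} show that a rapidly convergent sequence of Schwartz approximants satisfies $\sup_t|A_t(f^{(n)}-f)|\to0$ a.e. Fatou's lemma then applies. These theorems are used for nothing else.

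If $F_n=\{2^{n-1}<|f|\le2^n\}$, then $\sum_n2^n|F_n|^{1/p}\lc\|f\|_{L^{p,1}}$. Hence, for a countably subadditive operator, a bound from $L^{p,1}$ to $L^q$ or $L^{q,\infty}$, $q>1$, need only be tested on functions with $|f|\le\one_F$.

\subsection{Frequency decomposition}
Let $\varphi\ge0$ be a nonzero smooth function supported in $\{|x|\le\frac12\}$, so that $\widehat\varphi(\xi)\neq0$ for $|\xi|\le2$. Put $\psi=\Delta^d\varphi$ and $\psi_m=2^{md}\psi(2^m\cdot)$. Since $\widehat\psi$ is a Schwartz function vanishing to order $2d$ at the origin,
\begin{equation}\label{eq:psi}
|\xi|^{-\alpha}(1+2^{-j}|\xi|)\,|\widehat\psi(2^{-j}\xi)|\lc2^{-j\alpha},\qquad 0\le\alpha\le2d.
\end{equation}
Choose $\beta\in C_c^\infty(\{\frac12<|\xi|<2\})$ with $\sum_{m\in\Z}\beta(2^{-m}\xi)=1$ for $\xi\ne0$, and define $f_m$ by $\widehat{f_m}(\xi)=(\beta/\widehat\psi)(2^{-m}\xi)\widehat f(\xi)$. For Schwartz $f$ we have, with uniform convergence,
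\begin{equation}\label{eq:decomp}
f=\sum_{m\in\Z}\psi_m*f_m=\Phi*f+\sum_{j\ge1}\psi_j*f_j,
\end{equation}
where $\Phi$ is a fixed Schwartz function. Let $\cG f=(\sum_m|f_m|^2)^{1/2}$. The Littlewood--Paley inequality and real interpolation give
\begin{equation}\label{eq:LP}
\|\cG f\|_{L^{p,s}}\lc\|f\|_{L^{p,s}},\qquad 1<p<\infty,\quad 1\le s\le\infty.
\end{equation}

\subsection{Two elementary inequalities}
For $a\in C^1(I)$, $\lambda>0$ and $1\le r<\infty$ one has (cf.\ \cite{JSW})
\begin{equation}\label{eq:Vr}
|a|_{V_r(I)}\lc\lambda^{1/r}\big\||a|+\lambda^{-1}|a'|\big\|_{L^r(I)}.
\end{equation}
To see this, assume that $a$ is real and let $b=|a|^{r-1}a$. Then $|a(t)-a(t')|^r\le2^{r-1}|b(t)-b(t')|$. Hence $|a|_{V_r(I)}^r\lc\int_I|b'|\lc\int_I|a|^{r-1}|a'|$, which implies \eqref{eq:Vr}.

Next, given $\eps>0$, let $\omega(\tau)=\min\{\tau,\tau^{-1}\}^\eps$. Then $\sum_{j\in\Z}\omega(2^j\tau)\lc1$ uniformly in $\tau>0$. By H\"older's inequality, for $c_j\ge0$ and $u\ge1$,
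\begin{equation}\label{eq:jensen}
\Big(\sum_j\omega(2^{jd}\tau)c_j\Big)^u\lc\sum_j\omega(2^{jd}\tau)c_j^u.
\end{equation}

\section{Necessary conditions}\label{sec:nec}

The pentagon $\fP_d(r)$ is cut out by the inequalities
\[
\tfrac1q\le\tfrac1p\le\tfrac{d-1}d,\qquad \tfrac dq\ge\tfrac1p,\qquad\tfrac dq\ge\tfrac1r,\qquad 1+\tfrac1q\ge\tfrac{d+1}{d-1}\tfrac1p.
\]
Suppose that $V_r^IA$ maps $L^p$ to $L^q$. We check that they all hold, and that $p\neq\frac d{d-1}$. This gives the negative assertions in Theorem \ref{thm:local}. The first four examples are standard, cf.\ \cite[\S3]{BORSS}. In them $\delta>0$ is small.

\subsection{The condition $p\le q$}
A sum of $N$ widely separated translates of a bump function gives $N^{1/q}\lc N^{1/p}$.

\subsection{The condition $p>\frac d{d-1}$}
Let $f(y)=|y|^{1-d}\one_{\{\delta\le|y|\le1/4\}}$. For $\frac32\le|x|\le2$ we have $A_1f(x)=0$ and $A_{|x|}f(x)\gtrsim\log\frac1\delta$. If $p\le\frac d{d-1}$, however, $\|f\|_p\lc(\log\frac1\delta)^{(d-1)/d}$.

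\subsection{The condition $1+\frac1q\ge\frac{d+1}{d-1}\frac1p$}
Let $f$ be the indicator function of $\{|y'|\le\delta,\ |y_d|\le\delta^2\}$. For $|x'|\le\frac\delta2$ and $\frac32\le x_d\le2$ we have $A_1f(x)=0$ and $A_{x_d}f(x)\gtrsim\delta^{d-1}$. Thus $\delta^{(d-1)(1+1/q)}\lc\delta^{(d+1)/p}$.

\subsection{The conditions $\frac dq\ge\frac1p$ and $\frac dq\ge\frac1r$}
For an integer $3\le N\le\delta^{-1}$ let $f(y)=\cos(\pi(|y|-1)/\delta)\one_{\{1\le|y|\le1+N\delta\}}$. If $|x|\le\frac\delta4$ and $1\le n<N$, then $(-1)^nA_{1+n\delta}f(x)\ge\frac12$. Thus $N^{1/r}\delta^{d/q}\lc(N\delta)^{1/p}$. Take $N=3$, and then $N\approx\delta^{-1}$.

\subsection{The condition $s\le p/d$ in Theorem \ref{thm:global}}\label{sec:nec-s}
Let $r=p/d$ and
\[
f(y)=|y|^{-d/p}\cos(\pi|y|)\one_{\{1\le|y|\le N\}},
\]
so that $\|f\|_{L^{p,s}}\lc(\log N)^{1/s}$. If $|x|\le\frac14$ and $2\le n<N$, then $(-1)^nA_nf(x)\gtrsim n^{-1/r}$. Hence $V_rAf\gtrsim(\log N)^{1/r}$ on a fixed ball, which forces $s\le r$.

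\section{Estimates for a single frequency}\label{sec:single}

For $j\ge1$ and $t\in I$ consider the linear operator with two components
\[
\cA_jh(x,t)=\big(A_t(\psi_j*h)(x),\ 2^{-j}\partial_tA_t(\psi_j*h)(x)\big).
\]
By \eqref{eq:Vr} and H\"older's inequality on $I$,
\begin{equation}\label{eq:VA}
\|V_r^IA(\psi_j*h)\|_q\lc2^{j/r}\|\cA_jh\|_{L^q(L^p)},\qquad 1\le r\le p,\quad r<\infty.
\end{equation}
Let $\cT$ be the closed triangle with vertices $(0,0)$, $(1,0)$ and $(\frac12,\frac1{q_\circ})$. Its interior is given by $0<\frac1q<\frac{d-1}{d+1}\min\{\frac1p,\frac1{p'}\}$.

\begin{lemma}\label{lem:single}
For $j\ge1$,
\begin{align}
\|\cA_jh\|_{L^q(L^p)}&\lc2^{-jd/q}\|h\|_p&&\text{if }(\tfrac1p,\tfrac1q)\in\cT,\label{eq:T}\\
\|\cA_jh\|_{L^{q}(L^p)}&\lc2^{-j(d-1)/q}\|h\|_p&&\text{if }1\le p\le2,\ q=p'.\label{eq:dual}
\end{align}
\end{lemma}

\begin{proof}
By interpolation it is enough to treat the cases $q=\infty$, $(p,q)=(2,2)$ and $(p,q)=(2,q_\circ)$. Write $g=\psi_j*h$.

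Let $q=\infty$. H\"older's inequality and polar coordinates give $\|A_tg(x)\|_{L^p_t(I)}\lc\|g\|_p$. Since $|\partial_tA_tg|\le A_t|\nabla g|$, we get
\[
\|\cA_jh\|_{L^\infty(L^p)}\lc\|g\|_p+2^{-j}\|\nabla g\|_p\lc\|h\|_p,\qquad 1\le p\le\infty.
\]

The case $(2,2)$ follows from Plancherel's theorem, \eqref{eq:decay}, and \eqref{eq:psi} with $\alpha=\frac{d-1}2$.

For $(2,q_\circ)$ we may assume that $h$ is a Schwartz function. Fix $x$. The function $z\mapsto A_{|z|}g(x)$ on $\R^d$ is the average of $z\mapsto g(x+z)$ over all rotations. Its Fourier transform is therefore $G(x,|\xi|)$, where
\[
G(x,\rho)=\int_{S^{d-1}}e^{i\rho\langle x,\theta\rangle}\widehat g(\rho\theta)\ud\sigma(\theta).
\]
Plancherel's theorem in $z$, for this function and its gradient, gives
\[
\int_I|\cA_jh(x,t)|^2\ud t\lc\int_0^\infty|G(x,\rho)|^2(1+2^{-j}\rho)^2\rho^{d-1}\ud\rho.
\]
By \eqref{eq:ST} and scaling, $\|G(\cdot,\rho)\|_{q_\circ}\lc\rho^{-d/q_\circ}\|\widehat g(\rho\,\cdot)\|_{L^2(\sigma)}$. Minkowski's inequality in $L^{q_\circ/2}$ and \eqref{eq:psi} now yield
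\[
\|\cA_jh\|^2_{L^{q_\circ}(L^2)}\lc\int|\xi|^{-2d/q_\circ}(1+2^{-j}|\xi|)^2|\widehat g(\xi)|^2\ud\xi\lc2^{-2jd/q_\circ}\|h\|_2^2.\qedhere
\]
\end{proof}

The next statement is the key estimate.

\begin{proposition}\label{prop:key}
Let $1\le r\le p$ and $q=rd$, and suppose that $(\frac1p,\frac1q)$ is an interior point of $\cT$. Then there is $0<\eps\le\frac1q$ such that, with $\omega(\tau)=\min\{\tau,\tau^{-1}\}^\eps$,
\begin{equation}\label{eq:key}
\|V_r^IA(\psi_j*h)\|_{L^r(E)}\lc|E|^{\frac1r-\frac1q}\,\omega(2^{jd}|E|)\,\|h\|_p
\end{equation}
for all $j\ge1$ and all $E$. The hypothesis holds when $p_4<p=r<\infty$.
\end{proposition}

\begin{proof}
Choose $\eps>0$ so that both points $(\frac1p,\frac1v)$ with $\frac1v=\frac1q\pm\eps$ lie in $\cT$. Then $\eps\le\frac1q$ and $v\ge p\ge r$. By H\"older's inequality, \eqref{eq:VA} and \eqref{eq:T}, the left side of \eqref{eq:key} is at most a constant times
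\[
|E|^{\frac1r-\frac1v}\,2^{j(\frac1r-\frac dv)}\|h\|_p=|E|^{\frac1r-\frac1q}\,(2^{jd}|E|)^{\mp\eps}\|h\|_p.
\]
Take the better of the two signs.

For $p=r$ the hypothesis consists of the inequalities $\frac1d<\frac{d-1}{d+1}$ and $\frac1{rd}<\frac{d-1}{d+1}\frac1{r'}$. The first holds because $d\ge3$, and the second is equivalent to $r>p_4$.
\end{proof}

\section{Endpoint bounds for the local variation}\label{sec:local}

For Schwartz $f$, \eqref{eq:decomp} gives
\[
V_r^IAf\le\int_IA_t|\nabla\Phi*f|\ud t+Uf,\qquad Uf:=\sum_{j\ge1}V_r^IA(\psi_j*f_j).
\]
The first term has $L^q$ norm at most $\|\nabla\Phi*f\|_q\lc\|f\|_p$ whenever $p\le q$. So it suffices to estimate $U$, which is defined on every $L^p$.

\subsection{The bound at $P(r)$}

\begin{proposition}\label{prop:P}
Under the hypothesis of Proposition \ref{prop:key}, $V_r^IA$ maps $L^p$ to $L^q$. In particular it maps $L^r$ to $L^{rd}$ for $p_4<r<\infty$.
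\end{proposition}

\begin{proof}
By \eqref{eq:key}, for every $\tau>0$,
\[
(Uf)^*(\tau)\le\tau^{-1/r}\sup_{|E|=\tau}\|Uf\|_{L^r(E)}\lc\tau^{-1/q}\sum_{j\ge1}\omega(2^{jd}\tau)\|f_j\|_p.
\]
Raise this to the power $q$, apply \eqref{eq:jensen} and integrate:
\[
\|Uf\|_q^q\lc\sum_{j\ge1}\|f_j\|_p^q\int_0^\infty\omega(2^{jd}\tau)\frac{\mathrm d\tau}\tau\lc\sum_{j\ge1}\|f_j\|_p^q.
\]
Since $q\ge\max\{p,2\}$, Minkowski's inequality bounds the last sum by $\|\cG f\|_p^q$, and \eqref{eq:LP} applies.
\end{proof}

\subsection{The bounds at $Q_3$ and $Q_4$}

\begin{lemma}\label{lem:rwt}
If $(\frac1p,\frac1q)\in\{Q_3,Q_4\}$ and $r>p$, then $V_r^IA$ maps $L^{p,1}$ to $L^{q,\infty}$.
\end{lemma}

\begin{proof}
The point $Q_3$ is an inner point of the segment from $(1,0)$ to $(\frac12,\frac12)$, and $Q_4$ is an inner point of the segment from $(1,0)$ to $(\frac12,\frac1{q_\circ})$. Let $(\frac1u,\frac1v)$ lie on the relevant segment, with $u\le r$. Since $V_r^IA\le V_u^IA$, \eqref{eq:VA} and Lemma \ref{lem:single} give
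\[
\|V_r^IA(\psi_j*f_j)\|_v\lc2^{j\gamma}\|f\|_u,
\]
with $\gamma=\frac1u-\frac{d-1}v$ for $Q_3$ and $\gamma=\frac1u-\frac dv$ for $Q_4$. In both cases $\gamma$ is a nonconstant affine function on the segment which vanishes at $(\frac1p,\frac1q)$. We may thus write $\frac1u=\frac1p+a\gamma$ and $\frac1v=\frac1q+b\gamma$, with constants $a,b$.

If $|f|\le\one_F$ and $\kappa=|F|^a|E|^{-b}$, then
\[
\int_EV_r^IA(\psi_j*f_j)\lc2^{j\gamma}|F|^{\frac1u}|E|^{1-\frac1v}=(2^j\kappa)^\gamma|F|^{\frac1p}|E|^{1-\frac1q}.
\]
As $r>p$, both values $\gamma=\pm\eps$ are allowed for small $\eps$. Choosing the better one for each $j$ and summing, we get $\int_EUf\lc|F|^{1/p}|E|^{1-1/q}$. Hence $\|Uf\|_{L^{q,\infty}}\lc|F|^{1/p}$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:local}]
Part (iv) is Lemma \ref{lem:rwt}, and the negative assertions are in \S\ref{sec:nec}. Write $T=V_r^IA$ and tile $\R^d$ by unit cubes $R$. On $R$ we have $Tf=T(f\one_{7R})$.

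If $r<\infty$ and $r\le p\le q=rd$, then Proposition \ref{prop:P} and H\"older's inequality give
\[
\|Tf\|_q^q\lc\sum_R\|f\one_{7R}\|_r^q\lc\sum_R\|f\one_{7R}\|_p^q\lc\|f\|_p^q.
\]
This is the edge $[P(r),Q_1(r)]$. For $r=\infty$ that edge reduces to the origin, where the bound is trivial.

If $p=\frac d{d-1}\le q<d$ and $|f|\le\one_F$, then the bound at $Q_3$ gives
\[
\|Tf\|_q^q\lc\sum_R\|T(f\one_{7R})\|_{L^{d,\infty}}^q\lc\sum_R|F\cap7R|^{q/p}\lc|F|^{q/p}.
\]
This is the edge $[Q_2,Q_3)$.

We now have restricted weak type at all vertices. The Marcinkiewicz theorem gives strong type on $(Q_1(r),Q_2)$, $(P(r),Q_4)$ and $(Q_4,Q_3)$. Applied to chords parallel to the diagonal, it then gives strong type in the interior.
\end{proof}

\begin{remark}
Let $1\le r\le p_4$ and $rd>q_\circ$; the latter means $r>\frac43$ if $d=3$, and is automatic if $d\ge4$. Proposition \ref{prop:P} applies whenever $\frac1p$ is slightly smaller than $1-\frac{d+1}{rd(d-1)}$, which forces $p>p_4\ge r$. The tiling argument extends the $L^p\to L^{rd}$ bound to all larger $p\le rd$. These are the lower edges in \cite[Theorems 1.4 and 1.5]{BORSS}.
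\end{remark}

\section{The endpoint bound for the global variation}\label{sec:global}

Let $I_k=[2^k,2^{k+1}]$ and define the short variation by
\[
V_r^\sh Af=\Big(\sum_{k\in\Z}(V_r^{I_k}Af)^r\Big)^{1/r}.
\]
Cutting each increment at the first and last power of $2$ that it contains, one obtains the usual splitting \cite{JSW}
\begin{equation}\label{eq:split}
V_rAf\lc V_r^\dyad Af+V_r^\sh Af.
\end{equation}

\begin{proposition}\label{prop:weight}
Let $p_4<r<\infty$. For every Schwartz function $f$ and every $E$,
\begin{equation}\label{eq:weight}
\int_E(V_r^\sh Af)^r\lc\int_{\R^d}\sum_{m\in\Z}|f_m|^r\,(M\one_E)^{1-\frac1d}.
\end{equation}
\end{proposition}

\begin{proof}
Put $w_{k,j}=V_r^{I_k}A(\psi_{j-k}*f_{j-k})$. By \eqref{eq:decomp}, $V_r^{I_k}Af\le\sum_{j\in\Z}w_{k,j}$. We treat $j\ge1$ and $j\le0$ separately.

\smallskip
\emph{The terms with $j\ge1$.} Let $R$ be a dyadic cube of side $2^k$ with $\delta:=|E\cap R|/|R|>0$. Since $\psi$ has compact support, $w_{k,j}$ is unchanged on $R$ if $f_{j-k}$ is replaced by $f_{j-k}\one_{7R}$. Rescale by $2^k$ and apply \eqref{eq:key} with $p=r$ to the set $2^{-k}(E\cap R)$, which has measure $\delta$. This gives
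\[
\|w_{k,j}\|_{L^r(E\cap R)}\lc\delta^{\frac1r-\frac1{rd}}\,\omega(2^{jd}\delta)\,\|f_{j-k}\|_{L^r(7R)}.
\]
By the triangle inequality and \eqref{eq:jensen},
\[
\int_{E\cap R}\Big(\sum_{j\ge1}w_{k,j}\Big)^r\lc\sum_{j\ge1}\delta^{1-\frac1d}\omega(2^{jd}\delta)\int_{7R}|f_{j-k}|^r.
\]
The function $\delta\mapsto\delta^{1-1/d}\omega(2^{jd}\delta)$ is increasing, because $\eps\le\frac1{rd}<1-\frac1d$. Moreover $\delta\le\mu(y):=7^dM\one_E(y)$ for all $y\in7R$. We may therefore replace $\delta$ by $\mu(y)$ under the integral sign. Sum over the cubes $R$ of side $2^k$, whose dilates $7R$ have bounded overlap, and then over $k$. With $m=j-k$ we obtain
\[
\int_E\sum_k\Big(\sum_{j\ge1}w_{k,j}\Big)^r\lc\int_{\R^d}\sum_m|f_m|^r\,\mu^{1-\frac1d}\sum_{j\ge1}\omega(2^{jd}\mu).
\]
The sum in $j$ is uniformly bounded, so this is dominated by the right side of \eqref{eq:weight}.

\smallskip
\emph{The terms with $j\le0$.} Again let $m=j-k$. Now $t\le2^{1-m}$ on $I_k$, and so
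\[
w_{k,j}(x)\le\int_{I_k}A_t|\nabla\psi_m*f_m|(x)\ud t\lc2^j\,2^{md}\int_{|x-y|\le3\cdot2^{-m}}|f_m(y)|\ud y.
\]
H\"older's inequality and Fubini's theorem give $\int_Ew_{k,j}^r\lc2^{jr}\int|f_{j-k}|^rM\one_E$. By H\"older's inequality in $j$,
\[
\int_E\sum_k\Big(\sum_{j\le0}w_{k,j}\Big)^r\lc\sum_{j\le0}2^j\int_{\R^d}\sum_m|f_m|^r\,M\one_E.
\]
Since $M\one_E\le1$, this is also dominated by the right side of \eqref{eq:weight}.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:global}]
Necessity was shown in \S\ref{sec:nec-s}. For sufficiency let $r=p/d>2$. As the spaces $L^{p,s}$ increase with $s$, we may take $s=r$. Since $L^{p,r}\subset L^p$, \eqref{eq:dyad} handles the first term in \eqref{eq:split}.

For the second term, let $E\subset\{V_r^\sh Af>\lambda\}$ have finite positive measure. We have $\sum_m|f_m|^r\le(\cG f)^r$, and the weak type $(1,1)$ of $M$ gives $(M\one_E)^*(\tau)\lc|E|/\tau$. By \eqref{eq:weight} and the Hardy--Littlewood rearrangement inequality,
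\[
\lambda^r|E|\lc\int_0^\infty(\cG f)^*(\tau)^r\Big(\frac{|E|}\tau\Big)^{1-\frac1d}\ud\tau\approx|E|^{1-\frac1d}\|\cG f\|_{L^{p,r}}^r.
\]
Thus $\lambda|E|^{1/p}\lc\|f\|_{L^{p,r}}$ by \eqref{eq:LP}. Taking the supremum over $E$ and $\lambda$ completes the proof.
\end{proof}

\end{document}
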